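\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Frequency of dimension distortion on Heisenberg groups]{Sharp frequency of Sobolev and quasiconformal dimension distortion on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many left cosets of a horizontal subgroup of the Heisenberg group can be sent onto sets of dimension at least $\alpha$ by a supercritical Sobolev or Besov mapping. We prove upper bounds for the Euclidean and the Heisenberg dimensions of this family of cosets, and we show that almost every mapping reaches them. This settles a problem left open by Balogh, Tyson and Wildrick. The natural analogue of the Euclidean formula is correct for subgroups of dimension $1$ or $2$, and fails in higher dimension when the Sobolev exponent is close to critical. We also obtain the optimal bounds for quasiconformal mappings.
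\end{abstract}

\maketitle

\section{Introduction}

This article deals with a quantitative form of absolute continuity on lines in the Heisenberg group $\Hn=\Hn^n$. A Sobolev mapping does not increase the dimension of a typical leaf of a horizontal foliation, and one asks for the size of the set of exceptional leaves. In $\R^d$ the answer is due to Balogh, Monti and Tyson \cite{BMT}. For a continuous mapping in $W^{1,p}$ with $p>d$, the translates of an $m$-plane whose image has dimension at least $\alpha$ form a set of dimension at most $d-m-p(1-m/\alpha)$, and this is optimal. On $\Hn$ the projection along the leaves is not Lipschitz, a difficulty already met by Mostow \cite{Mostow}, and the known upper and lower bounds \cite{BTW} do not match. We find the exact answer by means of the multifractal analysis of Seuret and Vigneron \cite{SV}. Quasiconformal mappings are treated in the last section. A recent survey of dimension distortion is \cite{Tyson}.

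\smallskip
We first fix the setting. Let $1\leq m\leq n$. The points of $\Hn=\R^{2n+1}$ are written $g=(x,y,z,t)$ with $x,y\in\R^m$, $z\in\R^{2(n-m)}$ and $t\in\R$. The group law is
$$g\ast g'=\big(x+x',\,y+y',\,z+z',\,t+t'+2(x\cdot y'-y\cdot x'+\omega(z,z'))\big),$$
where $\omega$ is the standard symplectic form. The dilations are $\lambda\circ g=(\lambda x,\lambda y,\lambda z,\lambda^2t)$ and the homogeneous dimension is $Q=2n+2$. The gauge
$$\|g\|=\big(|(x,y,z)|^4+t^2\big)^{1/4}$$
defines a left-invariant distance $\delta(g,g')=\|g^{-1}\ast g'\|$, see \cite{Cygan}.

A horizontal subgroup is an isotropic subspace of $\R^{2n}\times\{0\}$. The unitary group acts transitively on those of dimension $m$, by automorphisms that preserve both $\delta$ and the Euclidean distance. Hence it is enough to consider
$$\V=\{(x,0,0,0)\}\simeq\R^m,\qquad \W=\V^\perp=\{(0,y,z,t)\}\simeq\R^w,\qquad w=2n+1-m.$$
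The cosets $a\ast\V$, $a\in\W$, partition $\Hn$, and each of them is isometric to $\R^m$. We write $\dim_\R$ and $\dim_\Hn$ for the Hausdorff dimensions relative to the Euclidean distance and to $\delta$.

\begin{dfn}
Let $Y$ be a metric space, $f:\Hn\to Y$ and $\alpha>0$. The exceptional set of level $\alpha$ is
$$\Ex_f(\alpha)=\{a\in\W\,:\,\dim f(a\ast\V)\geq\alpha\},$$
where $\dim$ is the Hausdorff dimension in $Y$.
\end{dfn}

Suppose that $f$ is continuous and has an upper gradient in $L^p_{\rm loc}$, with $p>Q$. Then $\Ex_f(\alpha)$ is empty for $\alpha>pm/(p-Q+m)$, see \cite{BTWfol}. For $m\leq\alpha\leq pm/(p-Q+m)$, Balogh, Tyson and Wildrick \cite{BTW} proved that
\begin{equation}\label{btw}
\dim_\R\Ex_f(\alpha)\leq\min\Big(e,\frac{e+2n-m}{2}\Big),\qquad\text{where}\quad e=Q-m-p\Big(1-\frac m\alpha\Big).
\end{equation}
For $n=m=1$ and $1<e<3$, they also built examples with $\dim_\R\Ex_f(\alpha)\geq e-1$. They left open the sharpness of \eqref{btw}, as well as the optimal bound for $\dim_\Hn\Ex_f(\alpha)$. The obvious candidate for the latter is $e$, which is the Euclidean formula with $Q$ in place of $d$. To our knowledge, these estimates have not been improved since.

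\medskip
Our results allow any smoothness $0<s\leq1$. They involve the following quantities.

\begin{dfn}\label{defD}
Set $\langle u\rangle=\min(1,\max(0,u))$. For $i\in\{0,\dots,m\}$, let $\kappa_i=2n-m-i$ and define increasing homeomorphisms of $\R$, all fixing $0$, by
$$\Phi_i(\beta)=\beta+\langle\beta-\kappa_i\rangle,\qquad\Psi(\beta)=\beta+\langle\beta\rangle,\qquad
\Theta_i(\gamma)=\begin{cases}\Phi_i(\Psi^{-1}(\gamma))&\text{if }i<m,\\ \gamma&\text{if }i=m.\end{cases}$$
Given $s$ and $p$, put $e_i(\alpha)=i(p/\alpha-1)-(sp-Q)$ and
$$D_\R(\alpha)=\max_{1\leq i\leq m}\Phi_i^{-1}(e_i(\alpha)),\qquad D_\Hn(\alpha)=\max_{1\leq i\leq m}\Theta_i^{-1}(e_i(\alpha)).$$
\end{dfn}

Let $\alpha_{\max}=pm/(sp-Q+m)$. As $\alpha$ goes from $m/s$ to $\alpha_{\max}$, the number $e_m(\alpha)$ decreases from $w+1$ to $0$. When $s=1$, it equals $e$.

The first theorem is an a priori bound. The class $\Lambda^s_p(\Hn;Y)$ is defined in \S\ref{secspaces}. It contains the Sobolev mappings above when $s=1$, and the Besov spaces $B^s_{p,q}$ when $s<1$.

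\begin{thm}\label{thupper}
Let $0<s\leq1$, $Q/s<p<\infty$ and $f\in\Lambda^s_p(\Hn;Y)$. For every $\alpha\in[m/s,\alpha_{\max}]$,
$$\dim_\R\Ex_f(\alpha)\leq D_\R(\alpha)\qquad\text{and}\qquad\dim_\Hn\Ex_f(\alpha)\leq D_\Hn(\alpha).$$
\end{thm}

Both bounds are optimal, and equality is the typical situation in the sense of prevalence (this notion is recalled in \S\ref{secspaces}).

\begin{thm}\label{thprev}
Let $0<s\leq 1$, $Q/s<p<\infty$ and $N\geq1$. Let $\mathscr X=W^{1,p}(\Hn;\R^N)$ if $s=1$, and $\mathscr X=B^s_{p,q}(\Hn;\R^N)$ with $1\leq q\leq\infty$ if $s<1$. There is a prevalent set of mappings $f\in\mathscr X$ such that, for all $\alpha\in[m/s,\alpha_{\max}]$ with $\alpha\leq N$,
$$\dim_\R\Ex_f(\alpha)=D_\R(\alpha)\qquad\text{and}\qquad\dim_\Hn\Ex_f(\alpha)=D_\Hn(\alpha).$$
\end{thm}

When $p$ is not too close to $Q$, only the term $i=m$ matters.

\begin{cor}\label{corexplicit}
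Let $s=1$ and $p>Q$, and let $e$ be as in \eqref{btw}.
\begin{itemize}
\item The optimal bound $D_\Hn(\alpha)$ equals $e$ for all $\alpha\in[m,\alpha_{\max}]$ if and only if $p\geq2n+m$.
\item The optimal bound $D_\R(\alpha)$ equals
$$\Phi_m^{-1}(e)=\begin{cases}e&\text{if }e\leq2(n-m),\\ e/2+n-m&\text{if }2(n-m)\leq e\leq2(n-m)+2,\\ e-1&\text{if }e\geq2(n-m)+2\end{cases}$$
for all $\alpha\in[m,\alpha_{\max}]$ if and only if $p\geq3m$.
\end{itemize}
Both conditions on $p$ are automatic when $m\leq2$. For every $p>Q$, the bound \eqref{btw} is optimal if and only if $e\leq2(n-m)$ or $\alpha=m$.
\end{cor}

On the first Heisenberg group, the optimal bounds are thus $D_\Hn=e=3-p(1-1/\alpha)$ and $D_\R=\max(e/2,e-1)$.

\begin{rk}
The index $i$ is the dimension of the part of a coset that carries the distortion. For instance, when $n=m=3$, one horizontal $3$-plane can meet a one-parameter family of cosets along $2$-planes, while the parameters fill a segment of Heisenberg dimension $2$. For $p$ close to $Q$, distorting this single $3$-plane requires less regularity than distorting the whole of each coset.
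\end{rk}

Quasiconformal mappings correspond to the limit $p\to Q$. Let $D^0_\R$ and $D^0_\Hn$ be given by Definition \ref{defD} with $s=1$ and $p=Q$, that is, with $e_i^0(\alpha)=i(Q/\alpha-1)$.

\begin{thm}\label{thqc}
Let $m<\alpha<Q$. Every quasiconformal homeomorphism $f$ of $(\Hn,\delta)$ satisfies
$$\dim_\R\Ex_f(\alpha)<D^0_\R(\alpha)\qquad\text{and}\qquad\dim_\Hn\Ex_f(\alpha)<D^0_\Hn(\alpha).$$
In each inequality, the right-hand side is the supremum of the left-hand side over all such $f$.
\end{thm}

For parallel lines in Euclidean spaces, sharp quasiconformal examples are due to Bishop, Hakobyan and Williams \cite{BHW} in the plane, and to Balogh, Tyson and Wildrick \cite{BTWqc} in all dimensions.

\medskip
The method comes from \cite{SV}, which follows Jaffard \cite{Jaffard}. There, the set of points where a Besov function on $\Hn$ has H\"older exponent at most $h$ is shown to have dimension at most $p(h-s)+Q$, by counting large wavelet coefficients. Optimality is then obtained from a series that saturates the count at each scale. Our starting point is that a coset can be distorted only if it meets one of these sets in an abnormally large slice. Theorem \ref{thupper} is thereby reduced to a geometric statement. For $\sigma\in[0,m]$, let $\Phi_\sigma$ and $\Theta_\sigma$ be defined by affine interpolation in $\sigma$ between consecutive integers.

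\begin{thm}\label{thslice}
Let $A\subset\Hn$ be any set, $0<\sigma\leq m$, $\beta,\gamma>0$ and
$$\mathcal S_\sigma(A)=\{a\in\W\,:\,\Hd^\sigma_\Hn(A\cap(a\ast\V))>0\}.$$
\begin{itemize}
\item If $\dim_\Hn A<\sigma+\Phi_\sigma(\beta)$, then $\Hd^\beta_\R(\mathcal S_\sigma(A))=0$.
\item If $\dim_\Hn A<\sigma+\Theta_\sigma(\gamma)$, then $\Hd^\gamma_\Hn(\mathcal S_\sigma(A))=0$.
\end{itemize}
\end{thm}

\begin{rk}
A gauge ball projects along $\V$ into a thin plate, so Theorem \ref{thslice} is an incidence estimate between points and plates. Related incidences were used for vertical projections in \cite{FO}. The Euclidean counterpart is the Furstenberg problem for hyperplanes, see \cite{RW,Nie}. We do not use these results, and we do not claim that Theorem \ref{thslice} is optimal for non-integer $\sigma$. Adaptations of the classical arguments of Kaufman \cite{Kau68} and Falconer \cite{Falconer} suffice for our purpose, because they show that the worst slices have integer dimension.
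\end{rk}

Section \ref{secdef} gathers notation and standard tools. Pointwise regularity is studied in Section \ref{secpoint}. Theorem \ref{thslice} is proved in Section \ref{secslice}, and Theorem \ref{thupper} and Corollary \ref{corexplicit} in Section \ref{secupper}. Section \ref{secprev} contains the saturating series and the proof of Theorem \ref{thprev}. Section \ref{secqc} is devoted to Theorem \ref{thqc}.

\smallskip
One finer question escapes our method, which loses small powers of the scale. For $\alpha>m/s$, is the set of those $a$ with $\Hd^\alpha(f(a\ast\V))>0$ negligible for the Hausdorff measure of the critical dimension $D_\R(\alpha)$ or $D_\Hn(\alpha)$, at least for Sobolev mappings?

\section{Notation and recalls}\label{secdef}

The letter $C$ denotes positive constants that do not depend on the scale under consideration. The total mass of a measure $\mu$ is $|\mu|$.

\subsection{Balls, cylinders and plates}

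All balls are closed. Gauge balls are denoted by $\B(g,r)$ and Euclidean balls by $B(a,r)$. The Lebesgue measure is invariant under left and right translations, and the volume of $\B(g,r)$ is proportional to $r^Q$. Hence a maximal $r$-separated subset of a gauge ball of radius $\rho\geq r$ has cardinality comparable to $(\rho/r)^Q$. Using translations along the $t$-axis, one also gets the following fact.

\begin{lemma}\label{lemcyl}
If $\rho\geq r^2$, any left translate of the cylinder $\{|(x,y,z)|\leq2r,\ |t|\leq\rho\}$ lies in a gauge ball of radius $3\rho^{1/2}$, and is covered by $C\rho/r^2$ gauge balls of radius $r$.
\end{lemma}

For $a=(y,z,t)$ and $a'=(y',z',t')$ in $\W$, set $\tau(a,a')=t'-t-2\omega(z,z')$. For $x,x'\in\V$, the group law gives
\begin{equation}\label{law}
(a\ast x)^{-1}\ast(a'\ast x')=\big(x'-x,\,y'-y,\,z'-z,\,\tau(a,a')-2(x+x')\cdot(y'-y)\big).
\end{equation}
Let $\xi(a,x)\in\R^w$ be the vector such that $\xi(a,x)\cdot(y_1,z_1,t_1)=t_1-2\omega(z,z_1)-4x\cdot y_1$. Its last coordinate is $1$, the map $x\mapsto\xi(a,x)$ multiplies distances by $4$, and
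$$\xi(a,x)\cdot(a'-a)=\tau(a,a')-4x\cdot(y'-y).$$
We define the plate
$$P_r(a,x)=\big\{a'\in\W\,:\,|(y'-y,z'-z)|\leq2r,\ \ |\xi(a,x)\cdot(a'-a)|\leq12r^2\big\}.$$
By \eqref{law},
\begin{equation}\label{plate}
\delta(a\ast x,a'\ast x')\leq2r\quad\Longrightarrow\quad|x'-x|\leq2r\ \text{ and }\ a'\in P_r(a,x).
\end{equation}
Let $\V_R$ and $\W_R$ be the Euclidean balls of radius $R$ centered at the origin in $\V$ and $\W$. There is $C_0=C_0(R)$ such that
\begin{equation}\label{plateball}
P_r(a,x)\subset B(a,C_0r)\qquad\text{for }a\in\W_R,\ x\in\V_R,\ r\leq1.
\end{equation}

\subsection{Hausdorff measures}

We write $\Hd^\beta$ for the Hausdorff measure and $\Hd^\beta_\infty$ for the Hausdorff content. They have the same null sets. A measure is \emph{$\beta$-Frostman} if every ball of radius $\rho$ has mass at most $\rho^\beta$. We use three standard facts, see \cite[Chapter 8]{Mattila}.
\begin{itemize}
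\item A set of positive mass for a $\beta$-Frostman measure has dimension at least $\beta$.
\item Every compact subset $K$ of a Euclidean space or of $(\Hn,\delta)$ carries a $\beta$-Frostman measure $\mu$ with $\Hd^\beta_\infty(K)\leq C|\mu|$, where $C$ does not depend on $K$.
\item A compact metric space has dimension at least $\theta$ if it carries a non-zero finite measure $\nu$ whose $\theta$-energy $\iint\operatorname{dist}(g,g')^{-\theta}d\nu(g)\,d\nu(g')$ is finite.
\end{itemize}

By Lemma \ref{lemcyl}, a Euclidean ball of $\W$ of radius $r\leq1$ centered in $\W_R$ has gauge diameter at most $Cr^{1/2}$, and is covered by $C/r$ gauge balls of radius $r$. Since $\Psi(\beta)=\min(2\beta,\beta+1)$ for $\beta>0$, one obtains the following part of the comparison theorem of \cite{BRS}: for $E\subset\W$,
\begin{equation}\label{compare}
\Hd^\beta_\R(E)=0\quad\Longrightarrow\quad\Hd^{\Psi(\beta)}_\Hn(E)=0.
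\end{equation}

\subsection{Sobolev and Besov mappings}\label{secspaces}

\begin{dfn}
A continuous mapping $f:\Hn\to Y$ belongs to $\Lambda^s_p(\Hn;Y)$ if, for every bounded open set $\Omega$, there is a constant $C$ such that
$$\int_\Omega d_Y\big(f(g\ast g'),f(g)\big)^p\,dg\leq C\|g'\|^{sp}\qquad\text{whenever }\|g'\|\leq1.$$
\end{dfn}

A Borel function $G\geq0$ is an upper gradient of $f$ if its integral along any rectifiable curve dominates the distance between the images of the endpoints. A continuous mapping with an upper gradient $G\in L^p_{\rm loc}$ belongs to $\Lambda^1_p$. Indeed, $0$ and $g'$ are joined by a unit speed curve $\Gamma$ of length $L\leq C\|g'\|$. One has $d_Y(f(g\ast g'),f(g))\leq\int_0^LG(g\ast\Gamma(t))\,dt$, and the claim follows from Minkowski's inequality and the right invariance of the measure.

The space $W^{1,p}(\Hn;\R^N)$ has the norm $\|f\|_p+\|\nabla_\Hn f\|_p$, where $\nabla_\Hn$ is the left-invariant horizontal gradient. For $0<s<1$, the space $B^s_{p,q}(\Hn;\R^N)$ has the norm
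$$\|f\|_p+\Big\|\Big(2^{js}\sup_{\|g'\|\leq2^{-j}}\|f(\cdot\ast g')-f\|_p\Big)_{j\geq0}\Big\|_{\ell^q}.$$
When $sp>Q$, these Banach spaces embed continuously in the space of bounded continuous mappings \cite{Folland,Saka}, and they are contained in $\Lambda^s_p(\Hn;\R^N)$.

A subset of a Banach space $\mathscr X$ is \emph{prevalent} if it contains a Borel set $\mathcal R$ with the following property: there is a random element $F$ of $\mathscr X$, with compactly supported law, such that $\mathbb P(f+F\in\mathcal R)=1$ for every $f\in\mathscr X$. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}.

\section{Pointwise regularity of Sobolev and Besov mappings}\label{secpoint}

The pointwise exponent of $f:\Hn\to Y$ at $g$ is
$$h_f(g)=\liminf_{j\to\infty}\frac{-\log_2\diam f(\B(g,2^{-j}))}{j}.$$
If $h_f>h>0$ on a set $S$, then $S$ is the union over $k\geq1$ of the sets of points $g\in S$ such that $\diam f(\B(g,r))\leq r^h$ for all $r\leq1/k$. On each of them $f$ is locally $h$-H\"older. Therefore
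\begin{equation}\label{holder}
h_f>h\ \text{ on }S\quad\Longrightarrow\quad\dim f(S)\leq\frac{\dim_\Hn S}{h}.
\end{equation}

The next proposition is the a priori bound of \cite{SV} for the multifractal spectrum, adapted to metric targets. Oscillations replace the wavelet coefficients.

\begin{prop}\label{propspectrum}
Let $0<s\leq1$, $sp>Q$ and $f\in\Lambda^s_p(\Hn;Y)$. Then $h_f\geq s-Q/p$ everywhere and, for $h\geq s-Q/p$,
$$\dim_\Hn\{g\,:\,h_f(g)\leq h\}\leq p(h-s)+Q.$$
\end{prop}

\begin{proof}
Fix a ball $\Omega$, and let $Z_j$ be a maximal $2^{-j}$-separated subset of $\Omega$. For $c\in Z_j$, set $O_{j,c}=\diam f(\B(c,2^{1-j}))$. We claim that, for $j\geq3$,
\begin{equation}\label{lp}
\sum_{c\in Z_j}O_{j,c}^p\leq C2^{-j(sp-Q)}.
\end{equation}
Embed $f(\Hn)$ isometrically in a Banach space. For $k\geq3$, define $G_k\geq0$ by
$$G_k(g)^p=2^{kQ}\int_{\|g'\|\leq2^{3-k}}d_Y\big(f(g\ast g'),f(g)\big)^p\,dg'.$$
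On a fixed bounded set, the $L^p$ norm of $G_k$ is at most $C2^{-ks}$. Let $\B$ and $\B'$ be balls with radii in $[2^{-k-1},2^{-k}]$ and centers at most $2^{2-k}$ apart. By Jensen's inequality, the means of $f$ over $\B$ and $\B'$ differ by at most $C2^{kQ/p}\|G_k\|_{L^p(\B)}$. Now take $g,g'\in\B(c,2^{1-j})$. We compare the means over $\B(g,2^{-j})$ and $\B(g',2^{-j})$, then the means over consecutive dyadic balls centered at $g$, and likewise at $g'$. This yields
$$O_{j,c}\leq C\sum_{k\geq j}2^{kQ/p}\|G_k\|_{L^p(\B(c,3\cdot2^{-j}))}.$$
The balls $\B(c,3\cdot2^{-j})$ have bounded overlap and $s>Q/p$, so \eqref{lp} follows from Minkowski's inequality.

For $g\in\Omega$, the ball $\B(g,2^{-j})$ lies in some $\B(c,2^{1-j})$ with $c\in Z_j$. Thus $h_f(g)\geq s-Q/p$. If $h_f(g)\leq h<h'$, then for infinitely many $j$ the point $g$ belongs to a ball $\B(c,2^{1-j})$ with $O_{j,c}\geq2^{-jh'}$. By \eqref{lp}, there are at most $C2^{j(p(h'-s)+Q)}$ such balls in generation $j$. Their limsup set has dimension at most $p(h'-s)+Q$, and we let $h'$ decrease to $h$.
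\end{proof}

\section{Slices along the left cosets: Theorem \ref{thslice}}\label{secslice}

In \S\ref{secreduc}, the theorem is deduced from an estimate at a single scale. This estimate is proved in \S\ref{secgauge}--\S\ref{secradon}. Throughout the section, we write
$$\sigma=i+u\quad\text{with }i\in\{0,\dots,m-1\},\ \ 0<u\leq1,$$
$$l=\kappa_{i+1}=w-i-2\geq0,\qquad v=\beta-l.$$

\subsection{Reduction to a single scale}\label{secreduc}

Fix $R\geq1$. Consider a measure $\mu$ on $\W_R$ and a family $(\nu_a)_{a\in\W_R}$ of $\sigma$-Frostman measures on $\V_R$, which is constant on each piece of a finite Borel partition of $\W_R$. Let $dM(a,x)=d\nu_a(x)\,d\mu(a)$. For $U\subset\Hn$, set
$$[U]=\{(a,x)\in\W_R\times\V_R\,:\,a\ast x\in U\}.$$

\begin{prop}\label{propscale}
Assume that $\mu$ and $d$ satisfy one of the following conditions:
\begin{enumerate}
\item[(I)] $\mu$ is $\beta$-Frostman for the Euclidean distance and $d=\beta$;
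\item[(II)] $\mu$ is $\beta$-Frostman for the Euclidean distance and $d=\beta+\min(u,v)$;
\item[(III)] $\mu$ is $\beta$-Frostman for the Euclidean distance and $d=\beta+\min(1,u+v-1)$;
\item[(IV)] $i=m-1$, $\mu$ is $\gamma$-Frostman for $\delta$, and $d=(1-u)\Psi^{-1}(\gamma)+u\gamma$.
\end{enumerate}
Let $\ep>0$. If $U$ is a union of $N_0$ gauge balls of radius $r=2^{-j}$, $j\geq1$, then
\begin{equation}\label{scale}
M([U])\leq C\big(r^\ep+N_0\,r^{\sigma+d-4\ep}\big).
\end{equation}
The constant depends only on $n$, $m$, $R$, $\ep$ and the Frostman exponents.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thslice}]
Suppose that $\dim_\Hn A<\sigma+d$, with $d$ as in (I), (II) or (III). We show that $\Hd^\beta_\R(\mathcal S_\sigma(A))=0$.

Pick $D>\dim_\Hn A$ and $\ep>0$ with $D+5\ep\leq\sigma+d$. For each $k\geq1$, cover $A$ by gauge balls whose radii are dyadic, are at most $2^{-k}$, and satisfy $\sum r^D\leq2^{-k}$. Sorting all these balls by radius, we get $A\subset\limsup U_j$, where $U_j$ is a union of at most $2^{jD}$ balls of radius $2^{-j}$. Let
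$$S_j=\big\{a\in\W_R\,:\,\Hd^\sigma_\infty(\{x\in\V_R:a\ast x\in U_j\})\geq j^{-2}\big\}.$$
If $a\in\W_R$ belongs to finitely many $S_j$ only, then $\Hd^\sigma_\Hn(A\cap(a\ast\V_R))=0$.

Fix $j\geq2$ with $S_j\neq\emptyset$. Take a $\beta$-Frostman measure $\mu$ on the closure $\overline{S_j}$ with $\Hd^\beta_\infty(S_j)\leq C|\mu|$. For $a\in S_j$, the compact set $\{x\in\V_R:a\ast x\in U_j\}$ carries a $\sigma$-Frostman measure of mass at least $j^{-2}/C$. Let $U_j'$ be obtained from $U_j$ by doubling the radii. By uniform continuity of the group law, the same measure is carried by $\{x:a'\ast x\in U'_j\}$ for all $a'$ in a ball centered at $a$, whose radius does not depend on $a$. Finitely many of these balls cover $\overline{S_j}$. We obtain a family $(\nu_a)$ as above such that $M([U_j'])\geq j^{-2}|\mu|/C$, and \eqref{scale} gives
$$\Hd^\beta_\infty(S_j)\leq Cj^22^{-j\ep}.$$
This is summable, so $\Hd^\beta_\R(\limsup S_j)=0$. Letting $R\to\infty$ proves the claim. When $i=m-1$ and $d$ is as in (IV), the same argument gives $\Hd^\gamma_\Hn(\mathcal S_\sigma(A))=0$.

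The first assertion of the theorem now follows from
$$\Phi_\sigma(\beta)=\beta+(1-u)\langle v-1\rangle+u\langle v\rangle.$$
For $v\leq0$ this equals $\beta$, and (I) applies. For $0<v\leq1$ it equals $\beta+uv\leq\beta+\min(u,v)$, and (II) applies. For $v>1$ it is at most $\beta+\min(1,u+v-1)$, and (III) applies.

For the second assertion, put $\beta=\Psi^{-1}(\gamma)$. If $i<m-1$, then $\Theta_\sigma(\gamma)=\Phi_\sigma(\beta)$. This identity also holds if $i=m-1$ and $\beta\geq\kappa_{m-1}=\kappa_m+1$, because then $\Phi_m(\beta)=\beta+1=\gamma$. In both cases we conclude from the first assertion and \eqref{compare}. In the remaining case, $i=m-1$ and $\Theta_{m-1}(\gamma)=\beta$, so $\Theta_\sigma(\gamma)$ is the exponent of (IV).
\end{proof}

\subsection{Direct estimates of the plates: cases (I) and (IV)}\label{secgauge}

The masses $|\mu|$ and $|\nu_a|$ are bounded. If $\B$ is a gauge ball of radius $r$ and $(a,x)\in[\B]$, then \eqref{plate} gives $M([\B])\leq(2r)^\sigma\mu(P_r(a,x))$. Hence \eqref{scale} is a consequence of
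\begin{equation}\label{heavy}
M\big(\{(a,x)\,:\,\mu(P_r(a,x))>Cr^{d-4\ep}\}\big)\leq Cr^\ep.
\end{equation}
In case (I), this set is empty by \eqref{plateball}.

In case (IV), fix $a\in\W_R$ and set $\rho(a')=\max(r^2,|y'-y|+|\tau(a,a')|)$. Suppose that $a'\in P_r(a,x)$ for some $x\in\V_R$. Then $|\tau(a,a')|\leq4R|y'-y|+12r^2$. Thus $\rho(a')\leq Cr$, and either $\rho(a')\leq24r^2$ or $\rho(a')\leq C|y'-y|$. In both situations, the set of these $x$ lies in a slab of $\V_R$ of width $Cr^2/\rho(a')$. Since $\sigma=m-1+u$, its $\nu_a$-measure is at most $C(r^2/\rho(a'))^u$.

Put $\gamma'=\min(1,\gamma/2)=\gamma-\Psi^{-1}(\gamma)$. By Lemma \ref{lemcyl}, for $\rho\geq r^2$,
$$\mu\big(\{a':|(y'-y,z'-z)|\leq2r,\ \rho(a')\leq\rho\}\big)\leq C\min(\rho^{\gamma/2},\rho\,r^{\gamma-2})=Cr^\gamma(\rho/r^2)^{\gamma'}.$$
Summing over the dyadic values of $\rho\in[r^2,Cr]$, we find
$$\int\mu(P_r(a,x))\,d\nu_a(x)\leq Cj\,r^{\gamma-\max(0,\gamma'-u)}\leq Cj\,r^{\gamma-(1-u)\gamma'}=Cj\,r^d.$$
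Markov's inequality gives \eqref{heavy}.

\subsection{Random sections of the plates: case (II)}

Kaufman's argument \cite{Kau68} needs $\nu_a$ to give small mass to thin slabs, and this may fail when $\sigma\leq m-1$. We recover this property by cutting the plates along a random subspace. A reduction of the dimension in a similar spirit appears in \cite{Gan}.

Let $\Pi$ be a uniformly distributed subspace of $\R^w$ of dimension $i+2$. Let $\pi$ and $\pi'$ be the orthogonal projections onto $\Pi$ and $\Pi^\perp$. For $b\neq0$, one has \cite[Lemma 3.11]{Mattila}
\begin{equation}\label{grass}
\mathbb P(|\pi b|\leq\rho)\leq C(\rho/|b|)^{i+2},\qquad\mathbb P(|\pi'b|\leq\rho)\leq C(\rho/|b|)^l.
\end{equation}
Both inequalities are trivial if $l=0$. Set
$$P^\Pi_r(a,x)=\{a'\in P_r(a,x)\,:\,|\pi'(a'-a)|\leq r^2\},\qquad T=r^{l+d-4\ep}.$$

\begin{lemma}\label{lemkaufman}
For every $a\in\W_R$, the set of pairs $(\Pi,x)$ with $\mu(P_r^\Pi(a,x))>T$ has $\mathbb P\otimes\nu_a$-measure at most $Cr^\ep$.
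\end{lemma}

\begin{proof}
Let $\widetilde\nu$ be the image of $d\nu_a(x)\,d\lambda$ under the map $(x,\lambda)\mapsto\lambda\xi(a,x)$, which is bi-Lipschitz on $\V_R\times[1,2]$. It has bounded support and gives mass at most $C\rho^{\sigma+1}$ to balls of radius $\rho$. Since $\sigma+1\leq i+2$, \eqref{grass} implies that, for $\zeta$ in this support and $r\leq\rho\leq1$,
$$\mathbb E\,\widetilde\nu(\{\zeta':|\pi(\zeta'-\zeta)|\leq\rho\})\leq C\int\min\Big(1,\frac{\rho}{|\zeta'-\zeta|}\Big)^{i+2}d\widetilde\nu(\zeta')\leq Cj\rho^{\sigma+1}.$$
Say that $\zeta$ is \emph{good} for $\Pi$ if
$$\widetilde\nu(\{\zeta':|\pi(\zeta'-\zeta)|\leq\rho\})\leq r^{-2\ep}\rho^{\sigma+1}\qquad\text{for all dyadic }\rho\in[r,1].$$
By Markov's inequality, the pairs $(\Pi,\zeta)$ that are not good have $\mathbb P\otimes\widetilde\nu$-measure at most $Cj^2r^{2\ep}$.

Fix $\Pi$ and $b\in\R^w$ with $|b|\leq C_0r$ and $|\pi'b|\leq r^2$. We claim that
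\begin{equation}\label{slab}
\widetilde\nu\big(\{\zeta\text{ good}\,:\,|\zeta\cdot b|\leq24r^2\}\big)\leq Cr^{-2\ep}\min(1,r^2/|b|)^u.
\end{equation}
This is clear if $|b|\leq2r^2$. Otherwise $|\pi b|\geq|b|/2$, and we choose a dyadic $\rho\in[r,1]$ comparable to $r^2/|b|$. The points $\zeta$ in question satisfy $|\pi\zeta\cdot\pi b|\leq Cr^2$. So $\pi\zeta$ lies in a bounded part of a slab of $\Pi$ of width $C\rho$, which is covered by $C\rho^{-i-1}$ sets of diameter $\rho$. If one of these sets contains the projection of a good point, its preimage has $\widetilde\nu$-measure at most $r^{-2\ep}\rho^{\sigma+1}$. This proves \eqref{slab}.

We apply \eqref{slab} to $b=a'-a$. With Fubini's theorem, \eqref{plateball} and \eqref{grass}, this gives
\begin{align*}
\mathbb E\iint\mathbf 1_{\{\lambda\xi(a,x)\text{ good}\}}\,\mu(P^\Pi_r(a,x))\,d\nu_a(x)\,d\lambda
&\leq Cr^{-2\ep}\int_{B(a,C_0r)}\min\Big(1,\frac{r^2}{|a'-a|}\Big)^{u+l}d\mu(a')\\
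&\leq Cj\,r^{-2\ep}\max(r^{2\beta},r^{\beta+u+l}).
\end{align*}
Since $2\beta=\beta+v+l$, the last expression equals $Cj\,r^{2\ep}T$. We conclude by Markov's inequality.
\end{proof}

Integrating in $a$, we find a subspace $\Pi$ such that $\mu(P_r^\Pi(a,x))\leq T$ outside a set of pairs of $M$-measure at most $Cr^\ep$. Let $\B$ be a gauge ball of radius $r$. By \eqref{plate} and \eqref{plateball}, the projection of $[\B]$ on $\W_R$ has diameter at most $C_0r$. Split it into $Cr^{-l}$ Borel pieces $S$ with $\diam\pi'(S)\leq r^2$. If $[\B]\cap(S\times\V_R)$ contains a non-exceptional pair $(a,x)$, then it lies in $P_r^\Pi(a,x)\times B(x,2r)$, and its measure is at most $T(2r)^\sigma$. Hence $M([U])\leq Cr^\ep+CN_0r^{\sigma-l}T$, which is \eqref{scale}.

\subsection{Counting the coefficients of a Radon transform: case (III)}\label{secradon}

We combine the Fourier method of Falconer \cite{Falconer} with a second count of large coefficients.

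\begin{lemma}\label{lemradon}
Let $C_1\geq1$ and $\theta>\max(0,w-\beta-\sigma)$. Let $\mu'$ be a $\beta$-Frostman measure on $B(0,C_1)\subset\R^w$. Let $(\nu'_b)$ be a Borel family of $\sigma$-Frostman measures on $\{\xi=(\xi',1)\in\R^w:|\xi'|\leq C_1\}$, and set $dM'(b,\xi)=d\nu_b'(\xi)\,d\mu'(b)$. For every $K>0$, outside a set of pairs $(b,\xi)$ of $M'$-measure at most $C|\mu'|/K$, one has
$$\mu'\big(\{b'\,:\,|\xi\cdot(b'-b)|\leq12\cdot2^{-j}\}\big)\leq CK2^{-j(1-\theta)}\qquad\text{for all }j\geq0.$$
The constant depends only on $w,\beta,\sigma,\theta$ and $C_1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a Schwartz function on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi_k=2^k\varphi(2^k\cdot)$, $\psi_0=\varphi_0$ and $\psi_k=\varphi_k-\varphi_{k-1}$ for $k\geq1$. We define the coefficients and their Peetre maximal function by
$$H_k(\xi',t)=\int\psi_k(t-\xi\cdot b)\,d\mu'(b),\qquad H_k^*(\xi',t)=\sup_{t'\in\R}\frac{|H_k(\xi',t')|}{1+2^k|t-t'|}.$$
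Let $\mathcal D_k$ be the family of dyadic cubes of $\R^{w-1}\times\R$ of side $2^{-k}$ that meet $\{|\xi'|\leq C_1\}$.

\smallskip
\emph{Size of the coefficients.} We first show that
\begin{equation}\label{l2}
\sum_{\Delta\in\mathcal D_k}\sup_\Delta(H_k^*)^2\leq C2^{k(w+1-\beta)}|\mu'|.
\end{equation}
Let $H$ be a partial derivative of $H_k$ of order $k'\leq w$, divided by $2^{kk'}$. Its Fourier transform in $t$, at frequency $\lambda$, has modulus at most $C|\widehat{\psi_k}(\lambda)|\,|\widehat{P\mu'}(\lambda\xi)|$, where $P$ is a monomial of degree at most $w$. The map $(\xi',\lambda)\mapsto\lambda\xi$ is injective for $\lambda\neq0$, with Jacobian $|\lambda|^{w-1}$. For $k\geq1$, Plancherel's theorem therefore gives
\begin{align*}
\sum_{\Delta\in\mathcal D_k}\int_\Delta|H|^2&\leq C2^{-k(w-1)}\int_{\R^w}|\widehat{P\mu'}(\zeta)|^2\exp(-4^{-k}|\zeta|^2)\,d\zeta\\
&\leq C2^k\iint\exp(-4^{k-1}|b-b'|^2)\,d\mu'(b)\,d\mu'(b')\leq C2^{k(1-\beta)}|\mu'|.
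\end{align*}
For $k=0$, the left-hand side is at most $C|\mu'|^2\leq C|\mu'|$. The Sobolev embedding on each rescaled cube now gives \eqref{l2} with $|H_k|$ in place of $H_k^*$. Finally, $\sup_\Delta(H_k^*)^2$ is at most $C\sum_{k'\in\mathbb Z}(1+|k'|)^{-2}\sup_{\Delta_{k'}}|H_k|^2$, where $\Delta_{k'}$ is the translate of $\Delta$ by $k'2^{-k}$ in the $t$ direction. Summing over $\Delta$ proves \eqref{l2}.

\smallskip
\emph{Mass of the slabs.} Set $L=12+C_1\sqrt w$. Choose a Schwartz function $\chi\geq0$ with $\chi\geq1$ on $[-L,L]$ and with $\widehat\chi$ supported in $[-1,1]$. The function $\chi_j=2^j\chi(2^j\cdot)$ is unchanged by convolution with $\varphi_j=\sum_{k\leq j}\psi_k$. Hence
\begin{equation}\label{mass}
\mu'(\{b':|\xi\cdot b'-t|\leq L2^{-j}\})\leq2^{-j}\sum_{k\leq j}\int\chi_j(t-t')|H_k(\xi',t')|\,dt'\leq C2^{-j}\sum_{k\leq j}H_k^*(\xi',t).
\end{equation}

\smallskip
\emph{Counting.} Say that $(b,\xi)$ \emph{stops at $k$} if $k$ is the least integer with $H_k^*(\xi',\xi\cdot b)>K2^{k\theta}$. By \eqref{mass}, the pairs that never stop satisfy the conclusion of the lemma.

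Suppose that $(b_0,\xi_0)$ stops at $k$ and that $(\xi_0',\xi_0\cdot b_0)\in\Delta\in\mathcal D_k$. Since $\theta>0$, at this point one has
$$\sum_{k'\leq k}H^*_{k'}\leq CH_k^*\leq CK^{-1}2^{-k\theta}\sup_\Delta(H_k^*)^2.$$
Every pair $(b,\xi)$ with $(\xi',\xi\cdot b)\in\Delta$ satisfies $|\xi-\xi_0|\leq\sqrt w\,2^{-k}$ and $|\xi_0\cdot(b-b_0)|\leq L2^{-k}$. By \eqref{mass}, these pairs have $M'$-measure at most $CK^{-1}2^{-k(\sigma+1+\theta)}\sup_\Delta(H_k^*)^2$. By \eqref{l2}, the pairs that stop have total measure at most
$$CK^{-1}|\mu'|\sum_{k\geq0}2^{k(w-\beta-\sigma-\theta)}\leq C|\mu'|/K.\qedhere$$
\end{proof}

To treat case (III), tile $\W$ by Euclidean cubes $S$ of side $r$, with centers $a_S$. Choose $C_1$ larger than $C_0+\sqrt w$ and than the maximum of $|\xi|$ on $\W_R\times\V_R$. Let $\mu_S$ be $r^{-\beta}$ times the image, under $a\mapsto b=(a-a_S)/r$, of the restriction of $\mu$ to $B(a_S,C_1r)$. This measure is $\beta$-Frostman, and $\sum_Sr^\beta|\mu_S|\leq C$.

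We apply Lemma \ref{lemradon} to $\mu_S$, taking for $\nu'_b$ the image of $\nu_a$ under $\xi(a,\cdot)$, with $K=r^{-\ep}$ and $\theta=\max(0,w-\beta-\sigma)+\ep$. Since $w-\beta-\sigma=2-u-v$, we have $\beta+1-\theta=d-\ep$. So for $a\in S$, and outside a set of pairs $(a,x)$ of $M$-measure at most $Cr^{\ep+\beta}|\mu_S|$,
$$\mu(P_r(a,x))\leq r^\beta\mu_S\big(\{b':|\xi(a,x)\cdot(b'-b)|\leq12r\}\big)\leq Cr^{d-2\ep}.$$
Summing over $S$ gives \eqref{heavy}. The proof of Proposition \ref{propscale} is complete.\qed

\section{Upper bound for the exceptional sets: Theorem \ref{thupper}}\label{secupper}

\subsection{Splitting a coset according to the pointwise exponent}

Note that $D_\R(\alpha)$ and $D_\Hn(\alpha)$ are non-negative, since $e_m(\alpha)\geq0$. Let $\beta>D_\R(\alpha)$. Then $\Phi_i(\beta)>e_i(\alpha)$ for $1\leq i\leq m$, and also for $i=0$ because $e_0=Q-sp<0$. These inequalities persist when $\alpha$ is replaced by some $\alpha'\in(0,\alpha)$. By affine interpolation,
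\begin{equation}\label{interp}
\sigma+\Phi_\sigma(\beta)>p(\sigma/\alpha'-s)+Q\qquad\text{for all }\sigma\in[0,m].
\end{equation}

Choose $0<h_0<h_1<\dots<h_J=m/\alpha'$ with $h_0<s-Q/p$ and $h_k/h_{k-1}<\alpha/\alpha'$. Set $A_k=\{h_f\leq h_k\}$ and $\sigma_k=\alpha'h_k\in(0,m]$. By Proposition \ref{propspectrum}, $A_0$ is empty. We claim that
\begin{equation}\label{inclusion}
\Ex_f(\alpha)\subset\bigcup_{k=1}^J\mathcal S_{\sigma_k}(A_k).
\end{equation}
Let $a$ lie outside this union. By \eqref{holder}, the image of $(a\ast\V)\cap(A_k\setminus A_{k-1})$ has dimension at most $\sigma_k/h_{k-1}<\alpha$. The image of $(a\ast\V)\setminus A_J$ has dimension at most $m/h_J<\alpha$. These finitely many pieces cover the coset, so $a\notin\Ex_f(\alpha)$.

By Proposition \ref{propspectrum} and \eqref{interp}, each non-empty $A_k$ satisfies
$$\dim_\Hn A_k\leq p(h_k-s)+Q<\sigma_k+\Phi_{\sigma_k}(\beta).$$
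Theorem \ref{thslice} and \eqref{inclusion} give $\Hd^\beta_\R(\Ex_f(\alpha))=0$. The same reasoning with $\Theta_\sigma$ in place of $\Phi_\sigma$ gives $\Hd^\gamma_\Hn(\Ex_f(\alpha))=0$ for every $\gamma>D_\Hn(\alpha)$. This proves Theorem \ref{thupper}.\qed

\subsection{Explicit values: Corollary \ref{corexplicit}}

Let $s=1$. As $\alpha$ varies, $e$ runs over $[0,Q-m]$, and
$$e_i=e-(m-i)\lambda\qquad\text{with}\quad\lambda=p/\alpha-1=(e+p-Q)/m>0.$$
The two items are obvious for $m=1$, so we assume $m\geq2$ in proving them. We use repeatedly that $\Phi_i^{-1}(e_i)\leq e_i\leq e-\lambda$ for $i<m$.

If $p\geq2n+m$, then $\lambda\geq(e+m-2)/m\geq\min(1,e/2)$. Thus $e-\lambda\leq\Psi^{-1}(e)$, and $D_\Hn=e$. If $p<2n+m$, take $e=2$. Then $\lambda<1$, so $e_{m-1}>1=\Phi_{m-1}(1)$ and $D_\Hn>\Psi(1)=e$.

Next, let $\beta=\Phi_m^{-1}(e)$ and $b=e-\beta=\langle\beta-\kappa_m\rangle$. Suppose that $p\geq3m$, which means $p-Q+\kappa_m\geq m-2$. If $b>0$, then $e\geq\kappa_m+2b$ and $\lambda\geq(2b+m-2)/m\geq b$. So $e-\lambda\leq\beta$ in all cases, and $D_\R=\beta$. If $p<3m$, take $e=\kappa_m+2$, so that $\beta=\kappa_m+1=\kappa_{m-1}$. Then $\lambda<1$, so $e_{m-1}>\beta=\Phi_{m-1}(\beta)$ and $D_\R>\beta$.

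Finally, the right-hand side of \eqref{btw} is $\beta_0=\Phi_0^{-1}(e)$. For $i<m$ one has $\Phi_i^{-1}(e_i)<\Phi_i^{-1}(e)\leq\beta_0$. Hence $D_\R=\beta_0$ if and only if $\Phi_m(\beta_0)=\Phi_0(\beta_0)$. This means $\beta_0\leq\kappa_m$ or $\beta_0=w$, that is, $e\leq2(n-m)$ or $\alpha=m$.\qed

\section{Almost all mappings reach the upper bounds}\label{secprev}

In \S\ref{seccantor} we build large families of cosets that contain $i$-dimensional cubes with a small union. A saturating series is placed on this union in \S\ref{secseries}, and Theorem \ref{thprev} follows in \S\ref{secend}.

\subsection{Families of cosets defined by dyadic digits}\label{seccantor}

The construction uses horizontal fractals, as in \cite{BT}, together with a shear.

\begin{prop}\label{propcantor}
Let $1\leq i\leq m$ and $0\leq\beta\leq w$. Put $D=i+\Phi_i(\beta)$ and $\gamma=\Theta_i^{-1}(\Phi_i(\beta))$. There are a compact set $E\subset\W$, a probability measure $\mu$ on $E$ and an $i$-dimensional cube $X\subset\V$ with the following properties.
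\begin{enumerate}
\item[(a)] For all balls, $\mu(B(a,\rho))\leq C\rho^\beta$ and $\mu(\B(a,\rho))\leq C\rho^\gamma$.
\item[(b)] For $0<r\leq\rho$, the intersection of $A=E\ast X$ with any gauge ball of radius $\rho$ is covered by $C(\rho/r)^D$ gauge balls of radius $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\kappa=\kappa_i$ and $\eta=(y_{i+1},\dots,y_m,z)\in\R^\kappa$, and note that $w=\kappa+1+i$. For $1\leq k\leq w$, let $b_k=\langle\beta-k+1\rangle$. Then
$$\sum_kb_k=\beta,\qquad\beta+b_{\kappa+1}=\Phi_i(\beta),\qquad\beta+b_1=\Psi(\beta).$$
Take independent digits $d_{k,j}$, $j\geq1$, uniform in $\{0,1\}$ if $\lfloor jb_k\rfloor>\lfloor(j-1)b_k\rfloor$, and equal to $0$ otherwise. Set $T_k=\sum_jd_{k,j}2^{-j}$. Between the ranks $j_1$ and $j_2$, the variable $T_k$ has $b_k(j_2-j_1)+O(1)$ free digits. An interval of length $C2^{-j}$ is compatible with a bounded number of choices of the first $j$ digits. In particular, $T_k$ falls in a given interval of length $\rho$ with probability at most $C\rho^{b_k}$.

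Consider the subgroup $\mathbb L=\{x=0,\ y_1=\dots=y_i=0\}$, with coordinates $(\eta,t)$. Let $g_j\in\mathbb L$ have coordinates $\eta=(d_{1,j},\dots,d_{\kappa,j})$ and $t=0$. The ordered product
$$g_\infty=(2^{-1}\circ g_1)\ast(2^{-2}\circ g_2)\ast\cdots$$
converges, and it lies within gauge distance $C2^{-j}$ of its $j$-th partial product. Its coordinates are $\eta=(T_1,\dots,T_\kappa)$ and $t=T_0$, where $T_0$ depends only on the digits of the $z$-coordinates.

If $i<m$, let $\vartheta=1$, and let $x_0\in\V$ have $(i+1)$-th coordinate $1/4$ and all other coordinates $0$. If $i=m$, let $\vartheta=0$ and $x_0=0$. We define a random point $a\in\W$ by
$$\eta=(T_1,\dots,T_\kappa),\qquad t=T_0+T_{\kappa+1}+\vartheta T_1,\qquad(y_1,\dots,y_i)=(T_{\kappa+2},\dots,T_w).$$
Let $E$ be the set of its values, $\mu$ its law, and $X=x_0+[0,1]^i\times\{0\}$. Since $E$ and $A$ are bounded, we may assume $\rho\leq1$ in (a) and (b).

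\smallskip
\emph{Proof of} (a). If $a$ lies in a given Euclidean ball of radius $\rho$, each $T_k$ with $1\leq k\leq w$, $k\neq\kappa+1$, lies in a fixed interval of length $2\rho$. Once their digits are known, so does $T_{\kappa+1}$. This has probability at most $C\rho^\beta$.

Now let $a$ lie in a given gauge ball of radius $\rho$, which we may take centered in $\W$. The same constraints hold for $k\neq\kappa+1$. Moreover, by \eqref{law},
$$|T_{\kappa+1}+\vartheta T_1-T'|\leq\rho^2,$$
where $T'$ depends only on the ball and on the digits of the $z$-coordinates. If $i=m$, the probability is thus at most $C\rho^{\beta+b_{\kappa+1}}=C\rho^\gamma$. If $i<m$, then $T_1=y_{i+1}$ is not a $z$-coordinate. Given the digits with $k\notin\{1,\kappa+1\}$, the variable $T_{\kappa+1}$ must lie in an interval of length $4\rho$. Given $T_{\kappa+1}$ as well, $T_1$ must lie in an interval of length $2\rho^2$. The probability is at most $C\rho^{\beta+b_1}=C\rho^\gamma$.

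\smallskip
\emph{Proof of} (b). We may assume that $\rho=2^{-J}$ and $r=2^{-j}$. Suppose first that $\beta>\kappa+1$, so that $b_{\kappa+1}=1$ and $D=i+\beta+1$. The coordinates $(x,y,z)$ of the points of $A$ in a gauge ball of radius $\rho$ are covered by $C(\rho/r)^{i+\beta-1}$ Euclidean balls of radius $r$. By Lemma \ref{lemcyl}, the part of the gauge ball lying above one of them is covered by $C(\rho/r)^2$ gauge balls of radius $r$. This gives (b).

Suppose now that $\beta\leq\kappa+1$, so that $y_1=\dots=y_i=0$ on $E$. Let $c=(0,0,0,T_{\kappa+1})$. Conjugation by $x_0$ adds $4x_0\cdot y=\vartheta T_1$ to the last coordinate. Hence $a=x_0\ast g_\infty\ast c\ast x_0^{-1}$, and the points of $A$ are
$$x_0\ast g_\infty\ast c\ast x,\qquad x\in[0,1]^i\times\{0\}.$$
Both $c$ and $x$ commute with $\mathbb L$. So the distance between two such points differs from $|T_{\kappa+1}-T'_{\kappa+1}|^{1/2}$ by at most $\delta(g_\infty,g'_\infty)+|x-x'|$, where primes refer to the second point.

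Inside a gauge ball of radius $2^{-J}$, the point $x$ is known up to $C2^{-J}$, and there are boundedly many choices for the first $J$ digits of $T_1,\dots,T_\kappa$. For each choice, the preceding estimate leaves boundedly many possibilities for the first $2J$ digits of $T_{\kappa+1}$. A point of $A$ is determined up to $Cr$ by $j$ digits of $T_1,\dots,T_\kappa$, by $2j$ digits of $T_{\kappa+1}$, and by $x$ up to $r$. The number of choices is at most $C(\rho/r)^{\beta+b_{\kappa+1}+i}=C(\rho/r)^D$.
\end{proof}

\subsection{A series with the largest possible distortion}\label{secseries}

\begin{prop}\label{propseries}
Let $\mathscr X$ be as in Theorem \ref{thprev}. Let $\alpha\in[m/s,\alpha_{\max}]$ with $\alpha\leq N$, and let $i\in\{1,\dots,m\}$ satisfy $e_i(\alpha)\geq0$. For a prevalent set of $f\in\mathscr X$,
$$\dim_\R\Ex_f(\alpha)\geq\Phi_i^{-1}(e_i(\alpha))\qquad\text{and}\qquad\dim_\Hn\Ex_f(\alpha)\geq\Theta_i^{-1}(e_i(\alpha)).$$
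\end{prop}

The amplitudes of the series are chosen so as to saturate \eqref{lp}, as in \cite{SV}. The random directions and the energy estimate go back to Kaufman \cite{Kau00}, see also \cite{BMT,BTWfol}.

\begin{proof}
One has $e_i(\alpha)\leq e_m(\alpha)\leq w+1=\Phi_i(w)$. We may therefore apply Proposition \ref{propcantor} with $\beta=\Phi_i^{-1}(e_i(\alpha))$. With $h=i/\alpha$, the exponent of (b) is
$$D=i+e_i(\alpha)=p(h-s)+Q,$$
which is exactly the bound of Proposition \ref{propspectrum}.

Let $Z_j$ be a maximal $2^{-j}$-separated subset of $A$. By (b), it has at most $C2^{jD}$ points. Let $\psi$ be a smooth function equal to $1$ on $\B(0,1)$ and supported in $\B(0,2)$. Take independent vectors $\zeta_{j,c}$, uniform in the unit ball of $\R^N$, and set
$$F=\sum_{j\geq1}F_j,\qquad F_j(g)=\frac{2^{-jh}}{j^2}\sum_{c\in Z_j}\psi\big(2^j\circ(c^{-1}\ast g)\big)\,\zeta_{j,c}.$$
In each generation the supports have bounded overlap. Hence
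$$\|F_j\|_p+2^{-j}\|\nabla_\Hn F_j\|_p\leq Cj^{-2}2^{-jh}2^{j(D-Q)/p}=Cj^{-2}2^{-js}.$$
It follows that $\|F_j(\cdot\ast g')-F_j\|_p\leq Cj^{-2}2^{-js}\min(1,2^j\|g'\|)$. Thus $\|F_j\|_{\mathscr X}\leq Cj^{-2}$, both for $s=1$ and for $s<1$. So $F\in\mathscr X$ depends continuously on $(\zeta_{j,c})$ for the product topology, and its law has compact support.

Fix $f\in\mathscr X$ and $0<\theta<\alpha$. For distinct $g,g'\in A$, let $j\geq1$ be the least integer with $3\cdot2^{-j}<\delta(g,g')$. Then $\delta(g,g')\leq C2^{-j}$. Pick $c\in Z_j$ with $\delta(c,g)\leq2^{-j}$. The corresponding bump equals $1$ at $g$ and $0$ at $g'$. So the increment of $f+F$ between $g$ and $g'$ is the sum of $j^{-2}2^{-jh}\zeta_{j,c}$ and of an independent vector. Since $\theta<N$,
$$\mathbb E\,|(f+F)(g)-(f+F)(g')|^{-\theta}\leq Cj^{2\theta}2^{jh\theta}\leq C\big(1+|\log\delta(g,g')|\big)^{2\theta}\delta(g,g')^{-h\theta}.$$
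Consider the functional
$$I_\theta(f)=\int_E\int_X\int_X|f(a\ast x)-f(a\ast x')|^{-\theta}\,dx\,dx'\,d\mu(a),$$
which is lower semicontinuous on $\mathscr X$ by Fatou's lemma. Since $\delta(a\ast x,a\ast x')=|x-x'|$ and $h\theta<i$, we get $\mathbb E\,I_\theta(f+F)<\infty$.

The Borel set of those $f$ such that $I_\theta(f)<\infty$ for all rational $\theta\in(0,\alpha)$ is therefore prevalent. For such $f$, one has $\dim f(a\ast X)\geq\alpha$ for $\mu$-almost every $a$. Property (a) gives both lower bounds.
\end{proof}

\subsection{The prevalent set: Theorem \ref{thprev}}\label{secend}

We may assume $N\geq m/s$. Choose a countable dense subset of $[m/s,\min(N,\alpha_{\max})]$ that contains the right endpoint. Let $\mathcal R$ be the intersection of the sets given by Proposition \ref{propseries}, over all $\alpha'$ in this subset and all $i$ with $e_i(\alpha')\geq0$. It is prevalent.

The indices with $e_i(\alpha')<0$ do not contribute to the maxima in Definition \ref{defD}. So for $f\in\mathcal R$ and $\alpha\leq\alpha'$,
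$$\dim_\R\Ex_f(\alpha)\geq\dim_\R\Ex_f(\alpha')\geq D_\R(\alpha'),$$
and similarly for $\dim_\Hn$. As $D_\R$ and $D_\Hn$ are continuous, we may let $\alpha'$ decrease to $\alpha$. Theorem \ref{thupper} provides the reverse inequalities.\qed

\section{Extension to quasiconformal mappings}\label{secqc}

A homeomorphism $f$ of $\Hn$ is $K$-quasiconformal if, at every point $g$,
$$\limsup_{r\to0}\frac{\sup_{\delta(g,g')\leq r}\delta(f(g),f(g'))}{\inf_{\delta(g,g')\geq r}\delta(f(g),f(g'))}\leq K.$$
We use the following classical facts \cite{KR,HK,HKST}.
\begin{enumerate}
\item[(Q1)] A quasiconformal homeomorphism of $\Hn$ has an upper gradient in $L^p_{\rm loc}$ for some $p>Q$.
\item[(Q2)] A smooth contact diffeomorphism (one that preserves the horizontal distribution) is quasiconformal if the condition number of its horizontal differential is bounded. The constant $K$ depends only on this bound and on $n$.
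\item[(Q3)] A uniform limit of $K$-quasiconformal homeomorphisms that equal the identity outside a fixed ball is a quasiconformal homeomorphism.
\item[(Q4)] Smooth contact vector fields are in bijection with smooth functions, their Hamiltonians. The field is obtained from the Hamiltonian by a linear differential operator.
\end{enumerate}

\subsection{The upper bounds}

Let $f$ be quasiconformal and $m<\alpha<Q$. By (Q1), $f\in\Lambda^1_p(\Hn;\Hn)$ for all $p>Q$ close enough to $Q$. We choose $p$ so that $\alpha\leq\alpha_{\max}$. For $1\leq i\leq m$,
$$e_i(\alpha)=e_i^0(\alpha)-(p-Q)(1-i/\alpha)<e_i^0(\alpha).$$
The strict inequalities of Theorem \ref{thqc} thus follow from Theorem \ref{thupper}.

\subsection{Moving balls by contact diffeomorphisms}

The examples rely on the scheme of nested balls of Gehring and V\"ais\"al\"a \cite{GV}, which was brought to the Heisenberg group by Balogh \cite{Balogh}. A \emph{similarity} is a map $g\mapsto c\ast(\lambda\circ g)$. There is exactly one similarity from a given gauge ball onto another.

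\begin{lemma}\label{lemmove}
Let $(\B_k)$ and $(\B'_k)$ be two finite families, with the same index set, of disjoint gauge balls contained in the interior $\Omega$ of $\B(0,2)$. There is a smooth contact diffeomorphism, equal to the identity outside a compact subset of $\Omega$, that maps each $\B_k$ onto $\B_k'$ by a similarity.
\end{lemma}

\begin{proof}
The space of ordered configurations of distinct points in the connected open set $\Omega$ is connected. By shrinking the balls, moving their centers and enlarging them again, we join the two families by a smooth path $(\B_k(t))_{0\leq t\leq1}$ of families of disjoint balls in $\Omega$. For each $k$, the similarities from $\B_k$ onto $\B_k(t)$ form the flow of a time-dependent contact field. Multiply its Hamiltonian by a smooth cut-off equal to $1$ near $\{(t,g):g\in\B_k(t)\}$. The cut-offs can be given disjoint compact supports in $[0,1]\times\Omega$. The time-one map associated with the sum of these Hamiltonians has the required properties.
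\end{proof}

\subsection{Optimality of the bounds}

Fix $m<\alpha<\alpha'<Q$ and $i\in\{1,\dots,m\}$. Apply Proposition \ref{propcantor} with $\beta=\Phi_i^{-1}(e_i^0(\alpha'))\in(0,w)$, so that $D=iQ/\alpha'$.

\begin{prop}\label{propqc}
There is a quasiconformal homeomorphism $f$ of $\Hn$ such that $\Ex_f(\alpha)$ contains a Borel set of positive $\mu$-measure.
\end{prop}

By (a), this mapping satisfies $\dim_\R\Ex_f(\alpha)\geq\Phi_i^{-1}(e_i^0(\alpha'))$ and $\dim_\Hn\Ex_f(\alpha)\geq\Theta_i^{-1}(e_i^0(\alpha'))$. Letting $\alpha'$ decrease to $\alpha$ and maximizing over $i$ completes the proof of Theorem \ref{thqc}.

\begin{proof}[Proof of Proposition \ref{propqc}]
Dilations preserve $\V$, $\W$ and quasiconformality, so we may assume that $A\subset\B(0,1)$. We extract from $A$ a Cantor set that keeps almost all the dimension of many cubes $a\ast X$, and then we expand it.

\smallskip
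\emph{A random Cantor set.} Let $0<\rho<1/4$, and let $Z$ be a maximal $\rho$-separated subset of $\B(0,1)$. Color $Z$ so that two points of the same color are more than $5\rho$ apart. This can be done with a number $\chi\geq2$ of colors that depends only on $n$. Define $\ep>0$ by $\chi=\rho^{-\ep}$.

For $c\in Z$, let $S_c(g)=c\ast(\rho\circ g)$. For a word $I=c_1\dots c_k$, let $S_I$ be the composition $S_{c_1}\cdots S_{c_k}$, and let $\B_I=S_I(\B(0,2))$. Then $\B_{Ic}$ lies in the interior of $\B_I$. Choose a Borel map $g\mapsto c(g)\in Z$ on $\B(0,1)$ with $\delta(g,c(g))\leq\rho$. Iterating $g\mapsto S_{c(g)}^{-1}(g)$ gives each $g\in\B(0,1)$ an infinite address, such that $g\in S_I(\B(0,1))$ for every prefix $I$.

Attach to every word, including the empty one, an independent and uniformly distributed color. The word $c_1\dots c_k$ is \emph{selected} if its ball meets $A$ and if, for each $k'\leq k$, the point $c_{k'}$ has the color attached to $c_1\dots c_{k'-1}$. Prefixes of selected words are selected, and selected words of equal length have disjoint balls. Let $\mathcal C$ be the intersection over $k$ of the unions of the selected balls of generation $k$.

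\smallskip
\emph{Its slices.} Let $0<\theta<i-\ep$. We use the usual second moment argument for percolation on a tree \cite{Hawkes}. For $a\in E$, let $\nu$ be the normalized Lebesgue measure on $a\ast X$. Let $\nu_k$ be $\chi^k$ times its restriction to the points whose prefix of length $k$ is selected. For a point of $A$ this event has probability $\chi^{-k}$, so $\mathbb E|\nu_k|=1$.

Suppose that the addresses of $g,g'\in A$ share exactly $k_0$ initial letters. Then $\delta(g,g')\leq2\rho^{k_0}$, and the two events involve at most $k_0+1$ common words. Their joint probability is at most $\chi^{k_0+1-2k}\leq C\chi^{-2k}\delta(g,g')^{-\ep}$. As $\theta+\ep<i$, the expected $\theta$-energy of $\nu_k$ and $\mathbb E|\nu_k|^2$ are bounded, uniformly in $a$ and $k$.

By the Paley--Zygmund and Markov inequalities, there is $C'$ such that, with probability at least $1/C'$, the measure $\nu_k$ has mass at least $1/2$ and $\theta$-energy at most $C'$. By Fatou's lemma and Fubini's theorem, we can fix the colors so that this happens for infinitely many $k$, for all $a$ in a Borel set $E'$ with $\mu(E')>0$. Passing to a weak limit, we find for each $a\in E'$ a non-zero measure of finite $\theta$-energy on $\mathcal C\cap(a\ast X)$.

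\smallskip
\emph{The mapping.} For a selected word $I$ of length $k$, let $Z_I$ be the set of those $c$ such that $Ic$ is selected. The points $S_I(c)$, $c\in Z_I$, are $\rho^{k+1}$-separated and lie within $2\rho^{k+1}$ of $A\cap\B_I$. By (b), $\#Z_I\leq C_2\rho^{-D}$, with $C_2$ independent of $\rho$. Put $\rho'=\rho^{D/Q}/C_3$. If $C_3>4$ is large enough, independently of $\rho$, then $\B(0,1)$ contains at least $C_2\rho^{-D}$ points at mutual distances greater than $5\rho'$.

For each possible set $Z_I$, fix an injection $c\mapsto c'$ into these points, and let $S'_{c'}(g)=c'\ast(\rho'\circ g)$. Lemma \ref{lemmove} gives a diffeomorphism $\phi_I$, depending only on the set $Z_I$, such that $\phi_IS_c=S'_{c'}$ on $\B(0,2)$ for all $c\in Z_I$. Only finitely many different $\phi_I$ occur. Define similarities by $S'_\emptyset=\mathrm{id}$ and $S'_{Ic}=S'_IS'_{c'}$. Starting from $f_0=\mathrm{id}$, set
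$$f_{k+1}=\begin{cases}S'_I\,\phi_I\,S_I^{-1}&\text{on }\B_I,\text{ for each selected word $I$ of length }k,\\ f_k&\text{elsewhere.}\end{cases}$$
By induction, $f_k=S_I'S_I^{-1}$ on these balls. Hence $f_{k+1}$ is a smooth contact diffeomorphism, and $\delta(f_{k+1},f_k)\leq4(\rho')^k$ everywhere. At each point, the condition number of its horizontal differential is $1$ or is a value taken by that of some $\phi_I$. By (Q2) and (Q3), the $f_k$ converge to a quasiconformal homeomorphism $f$. It satisfies $f(\B_I)\subset S'_I(\B(0,2))$ for every selected $I$.

Let $g\neq g'$ belong to $\mathcal C$, and let $k$ be the length of the longest selected word whose ball contains both. Then $\delta(g,g')\leq4\rho^k$ and $\delta(f(g),f(g'))\geq(\rho')^{k+1}$. Therefore
$$\delta(g,g')^h\leq C\,\delta(f(g),f(g')),\qquad h=\frac{\log\rho'}{\log\rho}.$$
For $a\in E'$, the set $f(a\ast X)$ thus carries a non-zero measure of finite $(\theta/h)$-energy. As $\rho\to0$, one has $\ep\to0$ and $h\to D/Q$, so $(i-\ep)/h\to\alpha'>\alpha$. We can choose $\rho$ and $\theta$ with $\theta/h\geq\alpha$, and then $E'\subset\Ex_f(\alpha)$.
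\end{proof}

\subsection{Remaining questions}

We have not treated general mappings with $sp\leq Q$. Their pointwise exponent may vanish, so slices of dimension $0$ should enter the formulas.

It would also be natural to consider other Carnot groups. Proposition \ref{propspectrum} and the inclusion \eqref{inclusion} do not depend on the Heisenberg structure. The proof of Theorem \ref{thslice} does, since it uses that a plate is thin in exactly one direction. When the second layer has higher dimension, one meets incidence problems of Kakeya type, for which the arguments of Section \ref{secslice} are not designed.

\end{document}
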